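\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\ext}{{\operatorname{ext}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\modulus}[1]{\lvert #1 \rvert}
\newcommand{\inner}[2]{( #1 \mid #2 )}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{splitting}[definition]{Splitting Assumption}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
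\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of stability via closure relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closure relation turns a block operator $A_\ext$ into an operator $A_S$ on a smaller space. Glück, Jacob, Meyer, Wyss and Zwart proved that $A_S$ generates an exponentially stable semigroup if $A_\ext$ generates a contraction semigroup, has no imaginary spectrum, and one of four further conditions holds.

We give a short and self-contained proof of this theorem. The first condition turns out to imply the second, and the remaining three are handled by one method. Beyond basic semigroup theory, the only tool is Parseval's identity.
\end{abstract}

\maketitle

\section{Introduction}

Many dissipative evolution equations $\dot z(t) = A_S z(t)$ can be assembled from a simpler system and a constitutive law. One starts with
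\[
    A_\ext = \begin{pmatrix} A_{11} & A_{12} \\ A_{21} & 0 \end{pmatrix}
\]
on a product of Hilbert spaces and feeds the second output back into the second input through a coercive operator $S$. This \emph{closure relation} produces $A_S = A_{11} + A_{12} S A_{21}$. For instance, if $A_{11} = 0$, $A_{12} = \operatorname{div}$ and $A_{21} = \operatorname{grad}$, then $A_\ext$ describes waves and $A_S$ describes heat conduction.

Well-posedness passes from $A_\ext$ to $A_S$ by \cite{ZLM16}; see \cite{SZ14} for Banach spaces. Spectrum and stability were investigated by Glück, Jacob, Meyer, Wyss and Zwart \cite{GJMWZ}, whose methods have since been applied to multidimensional wave-heat systems \cite{He26}. Their main stability theorem \cite[Theorem~3.12]{GJMWZ} assumes that $A_\ext$ has no imaginary spectrum. It obtains exponential decay from any one of four conditions: (1)~a compact embedding, (2)~eventual norm continuity, (3)~a bound on a numerical range, (4)~positivity. We reprove it in full as Theorem~\ref{thm:main}, together with the spectral inclusion \cite[Theorem~3.6]{GJMWZ} on which it rests.

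The original proof, the only one we are aware of, draws on three separate theories. Cases (1) and (3) are argued by contradiction, with the Gearhart--Prüss theorem and two lemmas on sequences of approximate eigenvectors. Case (2) uses the spectral theory of eventually norm continuous semigroups, including a consequence of the spectral mapping theorem. Case (4) uses two theorems on the spectral bound of positive semigroups.

We quote none of these results and work with the single function
\[
    m(\omega) = \inf \big\{ \norm{(\ui\omega - A_S)x} : x \in \dom(A_S),\ \norm{x} = 1 \big\}.
\]
One inequality shows that $m$ is positive. Case (1) needs no stability argument of its own, because we show that it implies (2). Each of (2), (3) and (4) keeps $m$ away from $0$ at infinity by a direct estimate. Parseval's identity then turns $\inf m > 0$ into decay.

Several ingredients are known. The energy inequality \eqref{eq:energy} and the identity \eqref{eq:shifted} are taken from \cite{ZLM16,GJMWZ}, and our treatment of (3) is a quantitative form of the one in \cite{GJMWZ}. Absorbing a damping term as in Theorem~\ref{thm:spectrum} is familiar from Hautus-type estimates \cite{CPSST}. Lemma~\ref{lem:parseval} is the contractive case of the Gearhart--Prüss theorem, which we prove by the cutoff argument of Helffer and Sjöstrand \cite{HS10} and Wei \cite{Wei21}; see \cite{DS22} for another short proof. Selecting a time of small dissipation (Lemma~\ref{lem:compact}) is a common device for parabolic equations. Comparing times half a period apart, as we do for (2), is in the spirit of \cite{Ka70}, and the resolvent domination used for (4) is classical \cite[Chapter~C-III]{Na86}. Our contribution is the reduction of (1) to (2) and the resulting uniform, elementary argument.

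Section~\ref{sec:setting} fixes the setting and Section~\ref{sec:stability} contains the proof. In Section~\ref{sec:heat} we apply a by-product to the heat equation with general boundary conditions.

\section{The operator setting}
\label{sec:setting}

Inner products are linear in the first argument. We use the Lumer--Phillips theorem in the following form: an operator $A$ on a Hilbert space generates a contraction semigroup if and only if $A$ is dissipative and $1 - A$ is onto. Adding a bounded dissipative operator preserves this property. See \cite[Sections~II.3 and~III.2]{EN00} for both facts.

\subsection{The extended operator and the closure relation}

Let $H_1, H_2$ be non-zero complex Hilbert spaces. We are given linear operators
\[
    A_1 \colon \dom(A_1) \subseteq H_1 \times H_2 \to H_1,
    \qquad
    A_{21} \colon \dom(A_{21}) \subseteq H_1 \to H_2,
\]
and a bounded operator $S$ on $H_2$ with $\re \inner{Sh}{h} \ge \nu \norm{h}^2$ for some $\nu > 0$ and all $h \in H_2$.

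\begin{definition}
For $x \in \dom(A_{21})$ put $Jx = (x, S A_{21} x)$, and set
\begin{align*}
    A_\ext (x,h) &= \big( A_1(x,h), A_{21}x \big)
    && \text{on } \{ (x,h) \in \dom(A_1) : x \in \dom(A_{21}) \}, \\
    A_S x &= A_1 Jx
    && \text{on } \{ x \in \dom(A_{21}) : Jx \in \dom(A_1) \}.
\end{align*}
\end{definition}

\emph{Throughout, $A_\ext$ is assumed to generate a contraction semigroup on $H_1 \times H_2$.}

For $x \in \dom(A_S)$ the definition gives $A_\ext Jx = (A_S x, A_{21} x)$. Hence the inequality $\re\inner{A_\ext Jx}{Jx} \le 0$ and the coercivity of $S$ yield the \emph{energy inequality}
\begin{equation}
    \label{eq:energy}
    \nu \norm{A_{21} x}^2 \le - \re \inner{A_S x}{x}.
\end{equation}
The next result is \cite[Theorem~2.2]{ZLM16}. We recall its proof for completeness.

\begin{proposition}
The operator $A_S$ generates a contraction semigroup on $H_1$.
\end{proposition}

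\begin{proof}
By \eqref{eq:energy}, $A_S$ is dissipative. The bounded operator $D = \operatorname{diag}(1, S^{-1})$ is coercive, so $c - D$ is dissipative for some $c > 0$. Thus $A_\ext + c - D$ generates a contraction semigroup, and $D - A_\ext$ is onto. The equation $(D - A_\ext)(x,h) = (f,0)$ says that $h = S A_{21} x$ and $(1 - A_S)x = f$. So $1 - A_S$ is onto.
\end{proof}

We write $T(t) = e^{tA_S}$ and $R(\lambda) = (\lambda - A_S)^{-1}$.

\subsection{The split case}

The following hypothesis is needed only for condition (3).

\begin{splitting}
\label{ass:split}
There are operators $A_{11}$ in $H_1$ and $A_{12}$ from $H_2$ to $H_1$ with $\dom(A_1) = \dom(A_{11}) \times \dom(A_{12})$ and $A_1(x,h) = A_{11} x + A_{12} h$.
\end{splitting}

\begin{lemma}[cf.\ {\cite[Theorem~2.6]{GJMWZ}}]
\label{lem:split}
Under Assumption~\ref{ass:split}, every $x \in \dom(A_S)$ satisfies $\re\inner{A_{11}x}{x} \le 0$ and
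\[
    \inner{A_S x}{x} = \inner{A_{11}x}{x} - \inner{S A_{21} x}{A_{21} x}.
\]
\end{lemma}

\begin{proof}
Put $h = S A_{21} x$. Dissipativity of $A_\ext$ at the vector $(x, ch)$ gives
\[
    \re\inner{A_{11}x}{x} + \re \Big( c \, \big[ \inner{A_{12}h}{x} + \inner{h}{A_{21}x} \big] \Big) \le 0
    \qquad \text{for all } c \in \bbC.
\]
So the square bracket vanishes, and both claims follow.
\end{proof}

\section{Spectrum and decay}
\label{sec:stability}

Recall that $m(\omega)$, for $\omega \in \bbR$, is the infimum of $\norm{(\ui\omega - A_S)x}$ over all unit vectors $x \in \dom(A_S)$. As an infimum of $1$-Lipschitz functions, $m$ is continuous. By the triangle inequality,
\begin{equation}
    \label{eq:near-axis}
    \norm{R(\varepsilon + \ui\omega)} \le \frac{1}{m(\omega) - \varepsilon}
    \qquad \text{for } 0 < \varepsilon < m(\omega).
\end{equation}
If $x \in \dom(A_S)$ is a unit vector and $\delta = \norm{(\ui\omega - A_S)x}$, then \eqref{eq:energy} gives
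\begin{equation}
    \label{eq:small}
    \nu \norm{A_{21}x}^2 \le \re\inner{(\ui\omega - A_S)x}{x} \le \delta.
\end{equation}

\subsection{The spectrum on the imaginary axis}

\begin{theorem}
\label{thm:spectrum}
If $\omega \in \bbR$ and $\ui\omega \notin \sigma(A_\ext)$, then $m(\omega) > 0$ and $\ui\omega \notin \sigma(A_S)$.
\end{theorem}

\begin{proof}
Let $M = \norm{(\ui\omega - A_\ext)^{-1}}$, and let $x$ and $\delta$ be as in \eqref{eq:small}. From
\begin{equation}
    \label{eq:shifted}
    (\ui\omega - A_\ext) Jx = \big( (\ui\omega - A_S)x, \ (\ui\omega S - 1) A_{21}x \big)
\end{equation}
and \eqref{eq:small} we get
\[
    1 \le \norm{Jx}^2 \le M^2 \big( \delta^2 + \nu^{-1} \norm{\ui\omega S - 1}^2 \, \delta \big).
\]
This bounds $\delta$ away from $0$ independently of $x$, so $m(\omega) > 0$. For $\varepsilon = m(\omega)/3$, \eqref{eq:near-axis} gives $\varepsilon \norm{R(\varepsilon + \ui\omega)} \le 1/2$, and the Neumann series shows that $\ui\omega \notin \sigma(A_S)$.
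\end{proof}

\subsection{Exponential decay}

The semigroup $T$ is \emph{exponentially stable} if $\norm{T(t)} \to 0$ as $t \to \infty$. By the semigroup law, the decay is then exponential. The first of our two lemmas is a weak form of \cite[Theorem~1.3]{Wei21}.

\begin{lemma}
\label{lem:parseval}
If $m_0 = \inf_{\omega \in \bbR} m(\omega) > 0$, then $\norm{T(t)} \le \pi / (m_0 t)$ for all $t > 0$.
\end{lemma}

\begin{proof}
Let $x \in \dom(A_S)$. For $s \in [0,t]$ put
\[
    u(s) = \sin(\pi s/t) \, T(s)x,
    \qquad
    f(s) = u'(s) - A_S u(s) = \tfrac{\pi}{t} \cos(\pi s/t) \, T(s)x.
\]
Since $u(0) = u(t) = 0$ and $A_S$ is closed, the Fourier coefficients on $[0,t]$ satisfy $\hat u_k \in \dom(A_S)$ and $(2\pi\ui k/t - A_S)\hat u_k = \hat f_k$. Hence $m_0 \norm{\hat u_k} \le \norm{\hat f_k}$ for all $k \in \bbZ$. Parseval's identity and $\norm{T(t)x} \le \norm{T(s)x} \le \norm{x}$ give
\[
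    m_0^2 \, \frac{t}{2} \, \norm{T(t)x}^2
    \le m_0^2 \int_0^t \norm{u(s)}^2 \dx s
    \le \int_0^t \norm{f(s)}^2 \dx s
    \le \frac{\pi^2}{t^2} \, \frac{t}{2} \, \norm{x}^2 .
\]
The claim follows since $\dom(A_S)$ is dense.
\end{proof}

The second lemma rests on the fact that, by the energy inequality, every orbit starting in the unit ball soon visits one fixed compact set.

\begin{lemma}
\label{lem:compact}
If $\dom(A_{21})$ with the graph norm is compactly embedded in $H_1$, then $T$ is norm continuous on $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $\tau > 0$. The set
\[
    K = \{ y \in \dom(A_{21}) : \norm{y} \le 1, \ 2\nu\tau \norm{A_{21}y}^2 \le 1 \}
\]
is relatively compact in $H_1$. Let $x \in \dom(A_S)$ with $\norm{x} \le 1$. The function $s \mapsto \norm{T(s)x}^2$ takes values in $[0,1]$, so its derivative $2\re\inner{A_S T(s)x}{T(s)x}$ is at least $-1/\tau$ at some $s \in (0,\tau)$. For this $s$, \eqref{eq:energy} shows that $T(s)x \in K$. By contractivity and density we obtain, for all $t \ge \tau$ and $h > 0$,
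\[
    \norm{T(t+h) - T(t)} \le \sup_{y \in K} \norm{T(h)y - y}.
\]
The right-hand side tends to $0$ as $h \downarrow 0$, because strong convergence of contractions is uniform on compact sets.
\end{proof}

We come to the main theorem. Let $\operatorname{W}(A) = \{ \inner{Ax}{x} : x \in \dom(A),\ \norm{x} = 1 \}$ denote the numerical range of an operator $A$.\footnote{The complex conjugate set is used in \cite{GJMWZ}. This does not affect condition (3).}

\begin{theorem}[Glück, Jacob, Meyer, Wyss, Zwart]
\label{thm:main}
Let $A_\ext$ generate a contraction semigroup and have no spectrum on $\ui\bbR$. Then $T$ is exponentially stable in each of the following cases.
\begin{enumerate}[label=\upshape(\arabic*)]
    \item The embedding of $\dom(A_{21})$, with the graph norm, into $H_1$ is compact.
    \item $T$ is eventually norm continuous.
    \item Assumption~\ref{ass:split} holds, and $\{ w \in \operatorname{W}(A_{11}) : -\varepsilon \le \re w \le 0 \}$ is bounded for some $\varepsilon > 0$.
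    \item $H_1 = L^2(\Omega,\mu)$ for some measure space, and every $T(t)$ maps non-negative functions to non-negative functions.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $m$ is continuous, and it is positive by Theorem~\ref{thm:spectrum}. By Lemma~\ref{lem:parseval} it therefore suffices to show that $\liminf_{\modulus{\omega} \to \infty} m(\omega) > 0$. Let $\omega \neq 0$, let $x \in \dom(A_S)$ be a unit vector, and put $\delta = \norm{(\ui\omega - A_S)x}$.

(1) By Lemma~\ref{lem:compact}, this is a special case of (2).

(2) Integrating the derivative of $e^{-\ui\omega t} T(t)x$ gives $\norm{T(t)x - e^{\ui\omega t}x} \le t\delta$. Choose $\tau > 0$ at which $T$ is norm continuous, and put $h = \pi/\modulus{\omega}$. Then
\[
    2 = \norm{e^{\ui\omega(\tau+h)}x - e^{\ui\omega\tau}x}
    \le \norm{T(\tau+h) - T(\tau)} + (2\tau + h)\delta .
\]
Taking the infimum over $x$ and letting $\modulus{\omega} \to \infty$ gives $\liminf m(\omega) \ge 1/\tau$.

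(3) Let $C$ bound the set in (3), and put $w = \inner{A_{11}x}{x}$. By Lemma~\ref{lem:split} we have $\re w \le 0$, so $\re w < -\varepsilon$ or $\modulus{w} \le C$. If $\modulus{\omega} \ge C + \varepsilon$, then in either case $\modulus{\ui\omega - w} \ge \varepsilon$. Lemma~\ref{lem:split} and \eqref{eq:small} now give
\[
    \varepsilon \le \modulus{\ui\omega - w}
    \le \delta + \norm{S} \norm{A_{21}x}^2
    \le (1 + \norm{S}/\nu) \, \delta .
\]
Thus $m(\omega) \ge \varepsilon/(1 + \norm{S}/\nu)$ whenever $\modulus{\omega} \ge C + \varepsilon$.

(4) Let $0 < \varepsilon < m(0)$. Positivity implies $\modulus{T(t)f} \le T(t)\modulus{f}$ for $f \in H_1$, hence
\[
    \modulus{R(\varepsilon + \ui\omega)f}
    = \Big\lvert \int_0^\infty e^{-(\varepsilon + \ui\omega)t} \, T(t)f \dx t \Big\rvert
    \le R(\varepsilon)\modulus{f}.
\]
Applying this to $f = (\varepsilon + \ui\omega - A_S)x$ and using \eqref{eq:near-axis}, we get
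\[
    1 \le \norm{R(\varepsilon)} \, (\delta + \varepsilon) \le \frac{\delta + \varepsilon}{m(0) - \varepsilon}.
\]
Letting $\varepsilon \downarrow 0$ shows that $m(\omega) \ge m(0) > 0$.
\end{proof}

\subsection{The compact case}

The proof above used the spectral hypothesis only to ensure that $m$ is positive. Under condition (1) it therefore yields a characterization.

\begin{corollary}
\label{cor:compact}
Suppose that condition~{\upshape(1)} holds. Then $T$ is exponentially stable if and only if $A_\ext$ has no eigenvector of the form $(v,0)$ with an eigenvalue in $\ui\bbR$.
\end{corollary}

\begin{proof}
If $A_S v = \ui\omega v$, then $A_{21}v = 0$ by \eqref{eq:energy}, so $A_\ext(v,0) = \ui\omega(v,0)$. The converse holds by the definition of $A_S$. (This equivalence is \cite[Theorem~3.2]{GJMWZ}.) The condition thus says that $A_S$ has no imaginary eigenvalue, which is necessary for stability.

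If $\norm{f} \le 1$ and $x = R(1)f$, then $\norm{x} \le 1$, and \eqref{eq:energy} gives $\nu\norm{A_{21}x}^2 \le \re\inner{f - x}{x} \le 1$. So $A_S$ has compact resolvent. In the absence of imaginary eigenvalues it follows that $\sigma(A_S) \cap \ui\bbR = \emptyset$. Hence $m$ is positive and the proof of Theorem~\ref{thm:main} applies.
\end{proof}

\section{The heat equation with general boundary conditions}
\label{sec:heat}

We return to \cite[Example~6.5]{GJMWZ}. Let $H_1 = H_2 = L^2(0,1)$, and let $S$ be multiplication by a bounded measurable function with real values at least $\nu$. Fix $B \in \bbC^{2 \times 4}$. Let $A_{21}x = x'$ on $H^1(0,1)$, and let $A_1(x,h) = h'$ on the pairs $x,h \in H^1(0,1)$ with
\[
    B \, \big( x(1), h(1), x(0), h(0) \big)^{\mathrm{T}} = 0 .
\]
Then $A_S x = (Sx')'$. As before, we assume that $A_\ext$ generates a contraction semigroup. Three sufficient conditions on $B$ for exponential stability are given in \cite[Proposition~6.6]{GJMWZ}. Corollary~\ref{cor:compact} gives the exact condition.

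\begin{proposition}
The semigroup generated by $A_S$ is exponentially stable if and only if $B \, (1,0,1,0)^{\mathrm{T}} \neq 0$.
\end{proposition}

\begin{proof}
Condition (1) holds because $H^1(0,1)$ embeds compactly into $L^2(0,1)$. Since $A_\ext(v,0) = (0,v')$, an eigenvector of the form $(v,0)$ has eigenvalue $0$ and constant $v$. Such a vector lies in $\dom(A_\ext)$ exactly when $B \, (1,0,1,0)^{\mathrm{T}} = 0$.
\end{proof}

\end{document}
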